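\documentclass[10pt,a4paper]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\setlist[enumerate]{label=\textup{(\roman*)},topsep=3pt,itemsep=2pt}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calO}{\mathcal O}
\newcommand{\calX}{\mathcal X}

\title{\bf\Large Tur\'an Densities of Hypergraph Triangles via Multiply Intersecting Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

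\begin{document}
\maketitle

\begin{abstract}
We show that the Erd\H os--Frankl problem on multiply intersecting families gives matching upper and lower bounds for a class of hypergraph Tur\'an problems. Let $m\ge3$ be odd and let $r\equiv t\pmod 2$. The Tur\'an density of $r$-graphs in which the symmetric difference of any $m$ edges has more than $t$ vertices equals, up to $o(1)$ as $r\to\infty$, the largest measure of an $m$-wise $(t+1)$-intersecting family. For $1\ll r-\ell\ll r$, we also determine up to $o(1)$ the $\ell$-degree Tur\'an density of every $r$-graph with three edges. It depends only on the number of vertices of odd degree.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

An \emph{$r$-graph} $H$ is a collection of $r$-element sets, called edges, and $v(H)$ denotes its number of vertices. For a family $\calF$ of $r$-graphs, let $\mathrm{ex}(N,\calF)$ be the largest number of edges in an $N$-vertex $r$-graph that contains no member of $\calF$. The \emph{Tur\'an density} of $\calF$ is
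\[
 \pi(\calF)\coloneqq\lim_{N\to\infty}\mathrm{ex}(N,\calF)/\tbinom Nr .
\]
For $1\le\ell<r$, let $\delta_\ell(H)$ be the least number of edges that contain a given $\ell$-set of vertices. Following Lo and Markstr\"om \cite{LM14}, the \emph{$\ell$-degree Tur\'an density} of $F$ is
\[
 \pi_\ell(F)\coloneqq\limsup_{N\to\infty}\max\left\{\delta_\ell(H)/\tbinom{N-\ell}{r-\ell}: v(H)=N,\ F\not\subseteq H\right\}.
\]
By averaging, $\pi_\ell(F)\le\pi(F)$.

Hypergraphs with three edges are the first nontrivial case of the Tur\'an problem, and few of their densities are known. Sidorenko \cite{Sid89} proved that all of them are at most $1/2$. Frankl \cite{Fra90} showed that the $2k$-uniform expanded triangle attains this value (see also \cite{KS05}), and Hou, Liu, Zhang, Zhao, and Zhu \cite{HLZZZ25} showed that no other three-edge hypergraph does. Further results include the theorems of Bollob\'as \cite{Bol74} and of Chao and Yu \cite{CY24}, where the density is $r!/r^r$, and work on three edges spanning $r+1$ vertices \cite{GS17,PYZ26}.

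In extremal set theory, a family $\calG\subseteq2^{[n]}$ is \emph{$m$-wise $s$-intersecting} if any $m$ of its members, not necessarily distinct, have at least $s$ common elements. Put $\mu(\calG)\coloneqq|\calG|/2^n$ and
\[
 w_m(s)\coloneqq\sup\left\{\mu(\calG): n\ge1 \text{ and } \calG\subseteq2^{[n]}\text{ is $m$-wise $s$-intersecting}\right\}.
\]
Erd\H os and Frankl conjectured in the 1970s that for $m\ge3$ the optimum is one of the \emph{Frankl families} $\{G\subseteq[s+mj]:|G|\ge s+(m-1)j\}$. After much partial progress (see \cite{Fra19}), two recent preprints \cite{EF1,EF2} prove this conjecture, so that
\begin{equation}\label{eq:EF}
 w_m(s)=\max_{j\ge0}\ 2^{-(s+mj)}\sum_{i=0}^j\binom{s+mj}{i}.
\end{equation}
Our proofs do not use \eqref{eq:EF}. It serves only to make the answers explicit.

Chen, Liu, Yang, and Zhu \cite{CLYZ26} used entropy to bound the Tur\'an densities of hypergraph triangles from above by classical quantities such as the Erd\H os--Ko--Rado number. They noted two cases in which their bounds are attained. They also asked for further such cases, and for Tur\'an problems governed by other theorems of extremal set theory.

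Here we give Tur\'an problems whose asymptotic \emph{values} are given by extremal set theory. The relevant parameter of a hypergraph $F$ is
\[
 \tau(F)\coloneqq\text{the number of vertices of odd degree in }F,
\]
which is the size of the symmetric difference of its edges. If $F$ is an $r$-graph with an odd number of edges, then $\tau(F)\equiv r\pmod 2$.

\subsection{Few odd vertices and multiply intersecting families}

For odd $m\ge3$ and $0\le t<r$, let $\calO^r_{m,t}$ be the finite family of $r$-graphs $F$ that have no isolated vertex, have an odd number of edges not exceeding $m$, and satisfy $\tau(F)\le t$. Since equal edges cancel in pairs, $H$ is $\calO^r_{m,t}$-free if and only if
\[
 |E_1\triangle\cdots\triangle E_m|>t\qquad\text{for all }E_1,\dots,E_m\in H.
\]
Frankl's theorem \cite{Fra90} is the statement $\pi(\calO^{2k}_{3,0})=1/2$. Our first result treats all $m$ and $t$.

\begin{theorem}\label{thm:family}
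Let $m\ge3$ be odd and let $\eps>0$. For all sufficiently large $r$ and all $0\le t<r$ with $t\equiv r\pmod2$,
\[
 \left|\pi(\calO^r_{m,t})-w_m(t+1)\right|\le\eps .
\]
\end{theorem}

Thus every value $w_m(s)$ with $m$ odd is a limit of Tur\'an densities. The case $m=3$ can be stated for the triangles $T^r_{a,b,c,d}$ of \cite{CLYZ26}. We need two of their special cases.
\begin{enumerate}
\item The triangle $T^r_{a,b,c,0}$ has three edges with no common vertex, whose pairwise intersections have sizes $a,b,c$.
\item For $t=r-2e$ with $e\ge1$, the \emph{suspended triangle} $S^r_t\coloneqq T^r_{e,r-e,r-e,t}$ has the edges $D\cup P\cup Q$, $D\cup P\cup R$, and $D\cup Q\cup R$. Here $D,P,Q,R$ are disjoint, $|D|=t$, and $|P|=|Q|=|R|=e$.
\end{enumerate}

\begin{corollary}\label{cor:triangles}
For fixed $t\ge0$, as $r\to\infty$ with $r\equiv t\pmod2$,
\[
 \pi\left(\left\{T^r_{a,b,c,0}:2(a+b+c)=3r-t\right\}\right)\longrightarrow w_3(t+1).
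\]
\end{corollary}

By \eqref{eq:EF}, the limits for $t=0,1,2,3,4$ are $\frac12,\frac14,\frac18,\frac1{16},\frac9{256}$. For comparison, the Erd\H os--Ko--Rado bound of \cite[Theorem 1.1]{CLYZ26} is
\begin{equation}\label{eq:EKR}
 \pi(S^r_t)\le\frac{r-t}{2r},
\end{equation}
and it tends to $1/2$ for every fixed $t$.

\subsection{Single triangles and minimum degree}

Under a minimum degree condition one forbidden triangle suffices, and its shape matters only through $\tau$.

\begin{theorem}\label{thm:degree}
For every $\eps>0$ there are $q_0$ and $\delta>0$ such that the following holds whenever $q_0\le q\le\delta r$. Every $r$-graph $F$ with three edges satisfies
\[
 \left|\pi_{r-q}(F)-w_3(\tau(F)+1)\right|\le\eps .
\]
\end{theorem}

In particular, $\pi(F)\ge w_3(\tau(F)+1)-o(1)$ for all three-edge $r$-graphs $F$. We do not prove a matching upper bound on the ordinary density of a single triangle when $\tau(F)\ge2$. Section~\ref{sec:remarks} describes an obstacle to doing so.

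\subsection{Many odd vertices and the golden ratio}

When $t$ grows, Theorem~\ref{thm:family} says only that the density tends to zero. The last result gives the rate. Let $\alpha_m$ be the root of $2x=1+x^m$ in $(1/2,1)$, so that $\alpha_3=(\sqrt5-1)/2$.

\begin{theorem}\label{thm:golden}
For every odd $m\ge3$ there is $C$ such that for all $2\le t<r$,
\[
 \pi(\calO^r_{m,t})\le Ct^{3/2}\alpha_m^{\,t},
 \qquad\text{and}\qquad
 \pi(\calO^r_{m,t})\ge\frac{\alpha_m^{\,t}}{Ct}\quad\text{if }r\ge Ct\log t .
\]
\end{theorem}

The lower bounds come from parity constructions that extend Frankl's. For the upper bounds, we restrict to $2r$ vertices, replace the middle slice of $\F_2^{2r}$ by a dense model, and compress. These tools have precedents.
\begin{enumerate}
\item Compression of sumsets goes back to Kleitman \cite{Kle66}. Green and Tao \cite{GT09} used it to show that triple sumsets of dense sets escape Hamming balls.
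\item Dense models of the slice were introduced by Kalai, Lifshitz, Minzer, and Ziegler \cite{KLMZ24}. Three-term counts on the slice were studied by Larsen, Mittal, Richelson, and Roy \cite{LMRR26}. Our transference follows the restriction method, as in Green \cite{Gre05b}.
\item The Ramsey step in Lemma~\ref{lem:fibres} is in the spirit of Fox, Tidor, and Zhao \cite{FTZ22}.
\end{enumerate}

Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:proofs} proves Theorems~\ref{thm:family} and~\ref{thm:degree}. Section~\ref{sec:refine} proves Theorem~\ref{thm:golden} by compressing the slice directly. Section~\ref{sec:remarks} discusses what remains open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

We write $F\to F'$ if some map $V(F)\to V(F')$ sends every edge of $F$ onto an edge of $F'$. The following is a standard consequence of Erd\H os's theorem on complete partite hypergraphs; see \cite{Kee11}.

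\begin{proposition}\label{prop:blowup}
Suppose that $F\to F'$ and $c>0$. For large $N$, every $N$-vertex $r$-graph with at least $cN^{v(F')}$ copies of $F'$ contains $F$. If $\calF'$ is finite and for every $F'\in\calF'$ there is $F\in\calF$ with $F\to F'$, then $\pi(\calF)\le\pi(\calF')$.
\end{proposition}

\begin{lemma}\label{lem:shapes}
Let $F$ be an $r$-graph with three edges.
\begin{enumerate}
\item If $\tau(F)\ge r$, then $F$ is $r$-partite. Otherwise $F\to S^r_{\tau(F)}$.
\item If $\tau(F)\le t<r$ and $t\equiv r\pmod2$, then $T^r_{a,b,c,0}\to F$ for some $a,b,c$ with $2(a+b+c)=3r-t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_1,E_2,E_3$ be the edges. Let $d$ count the vertices in all three edges, $u_i$ those in $E_i$ only, and $p_i$ those in exactly the two edges other than $E_i$. Since $|E_i|=r$, we have $p_i-u_i=e$ for each $i$, where $e\coloneqq d+p_1+p_2+p_3-r$. Hence $\tau(F)=d+u_1+u_2+u_3=r-2e$.

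For (i), identify, for each $i$, as many vertices counted by $u_i$ as possible with distinct vertices counted by $p_i$. If $e>0$, the result is $S^r_{\tau(F)}$. If $e\le0$, each edge keeps $-e$ vertices of degree one, and identifying these in triples gives a single edge.

For (ii), split every vertex of degree three into a vertex of degree one and a vertex of degree two. This does not change $\tau$. Then split vertices of degree two into two vertices of degree one until $\tau=t$. This is possible because $\tau<r$ forces every $p_i$ to be positive.
\end{proof}

We identify subsets of $[n]$ with vectors in $\F_2^n$, so that addition is symmetric difference. Put $\chi_S(x)\coloneqq(-1)^{|S\cap x|}$ and $\hat f(S)\coloneqq\E_x f(x)\chi_S(x)$. The $m$-fold convolution of $f$ is
\[
 f^{*m}(v)\coloneqq\E\left[f(x_1)\cdots f(x_m)\mid x_1+\dots+x_m=v\right]=\sum_S\hat f(S)^m\chi_S(v).
\]
A coset $x+W$ of a subspace $W$ is \emph{$\gamma$-regular} for $g$ if $|\E_{y\in W}\,g(x+y)\chi(y)|\le\gamma$ for every nontrivial character $\chi$ of $W$.

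\begin{lemma}[Green \cite{Gre05a}]\label{lem:reg}
For every $\gamma>0$ there is $M$ with the following property. For every $g:\F_2^n\to[0,1]$, there is a subspace of codimension at most $M$ such that all but a $\gamma$-fraction of its cosets are $\gamma$-regular for $g$.
\end{lemma}

The usual proof applies to functions as well as to sets. If the conclusion fails for $W$, intersect $W$ with the kernels of one witnessing character per irregular coset. This raises the mean square of the coset averages by at least $\gamma^3$.

An \emph{up-set} is a family closed under taking supersets. A family is \emph{shifted} if it is closed under replacing an element of a member by a smaller element outside that member. Families $\calG_1,\dots,\calG_m$ are \emph{cross $s$-intersecting} if $|G_1\cap\dots\cap G_m|\ge s$ whenever $G_i\in\calG_i$ for all $i$. We use the following facts from \cite{Fra87}.
\begin{enumerate}
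\item A shift, applied to several families at once, preserves their sizes, the inclusions among them, being an up-set, and being cross $s$-intersecting.
\item Finitely many shifts make all of the families shifted.
\item A shifted up-set that contains $Y$ contains every $T$ with $|T\cap[u]|\ge|Y\cap[u]|$ for all $u$.
\end{enumerate}

Given $m\ge3$ and $s\ge1$, and a set $G$ of positive integers, let $\theta(G)$ be the least $u$ such that
\[
 |G\cap[u]|-(m-1)\,|[u]\setminus G|=s,
\]
with $\theta(G)=\infty$ if there is no such $u$. If $G\subseteq[n]$ and $\theta(G)$ is finite, then $\theta(G)\le n$.

\begin{lemma}[Frankl's random walk method \cite{Fra87}]\label{lem:walk}
Every member $G$ of a shifted $m$-wise $s$-intersecting family has $\theta(G)<\infty$. For a uniformly random set of positive integers,
\[
 \PP(\theta<\infty)=\alpha_m^s\qquad\text{and}\qquad\E[\theta^2\mid\theta<\infty]=O_m(s^2).
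\]
In particular, $w_m(s)\le\alpha_m^s$.
\end{lemma}

To see the moment bound, let $\PP'$ include each integer independently with probability $1/(2\alpha_m)=1-\alpha_m^{m-1}/2$. Then $\PP(\theta=u)=\alpha_m^s\,\PP'(\theta=u)$. Under $\PP'$ the walk has positive drift, so $\theta$ is a sum of $s$ independent copies of a variable with exponential tails.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs}\label{sec:proofs}

We first give the construction. We then prove the upper bounds in the cube, transfer them to the middle slice, and deduce the two theorems.

\subsection{The parity construction}

Let $\calG\subseteq2^{[k]}$, and split $N$ vertices as evenly as possible into parts $V_0,V_1,\dots,V_k$. Let $H(\calG)$ consist of the $r$-sets $E$ such that
\[
 \{i\in[k]:|E\cap V_i|\text{ is odd}\}\in\calG .
\]
Put $\Delta(k,q)\coloneqq\sum_{i=1}^k\binom ki\left|1-\frac{2i}{k+1}\right|^q$. For fixed $k$, this tends to $0$ as $q\to\infty$.

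\begin{lemma}\label{lem:construction}
Let $m$ be odd and let $\calG$ be $m$-wise $(t+1)$-intersecting. Then $H(\calG)$ is $\calO^r_{m,t}$-free. For $1\le q\le r$, as $N\to\infty$, every $(r-q)$-set lies in at least
\[
 \bigl((1-\Delta(k,q))\,\mu(\calG)-o(1)\bigr)\tbinom{N-r+q}{q}
\]
edges of $H(\calG)$.
\end{lemma}

\begin{proof}
Given $m$ edges, at least $t+1$ parts meet each of them in an odd number of vertices. As $m$ is odd, each such part meets their symmetric difference. This proves the first claim.

Now add $q$ random vertices to a fixed $(r-q)$-set. Up to $o(1)$, their parts are independent and uniform. The resulting parity vector in $\F_2^k$ therefore has Fourier coefficient $\pm(1-2|I|/(k+1))^q+o(1)$ at each $I\subseteq[k]$. By Fourier inversion, it takes each value with probability at least $2^{-k}(1-\Delta(k,q))-o(1)$.
\end{proof}

\subsection{Sumsets in the cube}

For $\calA\subseteq\F_2^n$, let $U_i\calA$ be obtained by replacing each $A\in\calA$ with $A\cup\{i\}$ whenever the latter is not in $\calA$. Put $\calA^\uparrow\coloneqq U_n\cdots U_1\calA$. This is an up-set with $|\calA^\uparrow|=|\calA|$, and $\calA\subseteq\calB$ implies $\calA^\uparrow\subseteq\calB^\uparrow$.

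\begin{lemma}\label{lem:compress}
Let $m$ be odd. Suppose that $|A_1+\dots+A_m|\ge s$ whenever $A_j\in\calA_j$ for all $j$. Then $\calA_1^\uparrow,\dots,\calA_m^\uparrow$ are cross $s$-intersecting.
\end{lemma}

\begin{proof}
We first show that the hypothesis survives $U_i$. Take $A_j'\in U_i\calA_j$ for each $j$, and choose $A_j\in\calA_j$ agreeing with $A_j'$ outside $i$. If $i\in\sum_jA_j'$, then $|\sum_jA_j'|\ge|\sum_jA_j|\ge s$. Otherwise, as $m$ is odd, some $A_j'$ misses $i$. Then both $A_j'$ and $A_j'\cup\{i\}$ lie in $\calA_j$, so we can choose $A_j$ to make the two sums equal.

Now take $G_j\in\calA_j^\uparrow$ for each $j$. If an element lies in an odd number of these sets but not in all of them, add it to one more. The enlarged sets still lie in the respective up-sets, and their sum is $G_1\cap\dots\cap G_m$. Hence this intersection has size at least $s$.
\end{proof}

For Theorem~\ref{thm:degree} we need a short sum that avoids a prescribed set $J$ of coordinates. It is essential that the constants do not depend on $|J|$. For $\calA\subseteq\F_2^J\times\F_2^I$, write $\calA_y\coloneqq\{z:(y,z)\in\calA\}$.

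\begin{lemma}\label{lem:fibres}
For all $s\ge1$ and $\eps>0$ there is $\gamma_0>0$ with the following property. Suppose that $\calA\subseteq\F_2^J\times\F_2^I$ satisfies $\mu(\calA_y)\ge w_3(s)+\eps$ for all but a $\gamma_0$-fraction of the $y\in\F_2^J$. Then $\calA+\calA+\calA$ contains a vector $(0,v)$ with $|v|<s$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:compress}, the up-sets $\calG_y\coloneqq\calA_y^\uparrow$ have the following property:
\begin{equation}\label{eq:cross}
 \calG_{y_1},\calG_{y_2},\calG_{y_3}\text{ are cross $s$-intersecting whenever }y_1+y_2+y_3=0.
\end{equation}
After adding coordinates on which no $\calG_y$ depends, we may assume that $I=[n]$ with $n$ as large as we like. After shifting, we may also assume that all $\calG_y$ are shifted. Call $y$ \emph{good} if $\mu(\calG_y)\ge w_3(s)+\eps$. We will colour the good $y$ with boundedly many colours so that no monochromatic triple sums to zero.

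By the law of large numbers, we can choose $L=L(\eps)$ so that, for any $k$, a uniformly random $Y\subseteq[k+L+1,n]$ satisfies
\begin{equation}\label{eq:tame}
 |Y\cap[k+L+u]|\le\tfrac23(L+u)-1\qquad\text{for all }u\ge0
\end{equation}
with probability at least $1-\eps/3$. Choose $B=B(\eps)$ with $2^L/B\le(\eps/3)^2$, and assume that $n\ge BL$.

For $k\in\{0,L,\dots,(B-1)L\}$, let $Z_k$ be the event that a uniformly random subset of $[n]$ misses $[k+1,k+L]$. These events are independent, so the average of the functions $2^L1_{Z_k}$ has mean $1$ and variance at most $(\eps/3)^2$. By the Cauchy--Schwarz inequality, each good $y$ has some $k=k(y)$ with
\[
 \mu(\calG_y\mid Z_k)\ge w_3(s)+2\eps/3 .
\]
Let $\calX_y$ consist of the sets $X\subseteq[k]$ such that $X\cup Y\in\calG_y$ for some $Y\subseteq[k+L+1,n]$ satisfying \eqref{eq:tame}. Then $\mu(\calX_y)\ge w_3(s)+\eps/3$. Colour $y$ by the pair $(k(y),\calX_y)$. The number of colours is bounded in terms of $\eps$.

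Suppose that $y_1,y_2,y_3$ all have colour $(k,\calX)$. Since $\mu(\calX)>w_3(s)$, there are $X_1,X_2,X_3\in\calX$ with $|X_1\cap X_2\cap X_3|<s$. Put
\[
 T_i\coloneqq\{u\in[k+1,n]:u\not\equiv i \!\!\pmod 3\}.
\]
Every $Y\subseteq[k+L+1,n]$ satisfying \eqref{eq:tame} has $|Y\cap[u]|\le|T_i\cap[u]|$ for all $u$. Since $\calG_{y_i}$ is a shifted up-set, it contains $X_i\cup T_i$. These three sets have intersection $X_1\cap X_2\cap X_3$, so \eqref{eq:cross} gives $y_1+y_2+y_3\ne0$.

Finally, let $R$ be the Ramsey number of the triangle for this number of colours, and take $\gamma_0<1/\binom R2$. For independent uniform $z_1,\dots,z_R\in\F_2^J$, all sums $z_i+z_j$ with $i<j$ are good with positive probability. Fix such an outcome, and give the pair $ij$ the colour of $z_i+z_j$. A monochromatic triangle yields three good vectors of one colour with sum zero, a contradiction.
\end{proof}

\begin{proposition}\label{prop:cube}
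For all odd $m\ge3$, $s\ge1$, and $\eps>0$ there is $c>0$ with the following property. Suppose that $J=\emptyset$ or $m=3$. Let $g:\F_2^J\times\F_2^I\to[0,1]$ satisfy $\E_z\,g(y,z)\ge w_m(s)+\eps$ for every $y$. Then $g^{*m}(0,v)\ge c$ for some $v\in\F_2^I$ with $|v|<s$.
\end{proposition}

\begin{proof}
Let $\gamma_0<1$ be given by Lemma~\ref{lem:fibres} for $s$ and $\eps/2$. Put $\beta\coloneqq\eps/4$ and $\gamma\coloneqq\min\{\gamma_0\beta,\beta^m/2\}$. Take $M$ and a subspace $W$ from Lemma~\ref{lem:reg}, and let $\bar g(x)$ be the average of $g$ on $x+W$. Let $\calA$ be the union of the $\gamma$-regular cosets on which $\bar g\ge\beta$.

The mean of $\bar g$ on the fibre $\{y\}\times\F_2^I$ equals the mean of $g$ on $(\{y\}\times\F_2^I)+W$. The latter set is a union of fibres, so this mean is at least $w_m(s)+\eps$. By Markov's inequality, in all but a $\gamma_0$-fraction of the fibres, the irregular cosets cover at most a $\beta$-fraction of the fibre. Each such fibre has
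\[
 \mu(\calA_y)\ge w_m(s)+\eps-2\beta=w_m(s)+\eps/2 .
\]
Apply Lemma~\ref{lem:compress} if $J=\emptyset$, and Lemma~\ref{lem:fibres} otherwise. We obtain $a_1,\dots,a_m\in\calA$ with sum $(0,v)$ and $|v|<s$.

Define $g_i:W\to[0,1]$ by $g_i(x)\coloneqq g(a_i+x)$. Counting only the tuples whose $i$th entry lies in $a_i+W$ for every $i$, we get
\[
 g^{*m}(0,v)\ge2^{-M(m-1)}\sum_{\chi}\prod_{i=1}^m\hat g_i(\chi)\ge2^{-M(m-1)}\left(\beta^m-\gamma^{m-2}\right),
\]
where $\chi$ runs over the characters of $W$. In the last step, the nontrivial characters are bounded by regularity in $m-2$ factors, and by Cauchy--Schwarz and Parseval in the other two. The right-hand side is at least $c\coloneqq2^{-M(m-1)}\beta^m/2$.
\end{proof}

\subsection{The middle slice}

Throughout this subsection, $n=2r$ and $\nu\coloneqq2^n\binom nr^{-1}1_{\{|x|=r\}}$. Thus $\E\nu=1$ and $\nu\le2\sqrt n$. We have $\hat\nu(S)=0$ when $|S|$ is odd, and $\hat\nu(S)=(-1)^j\binom rj/\binom{2r}{2j}$ when $|S|=2j$. Writing $\|S\|\coloneqq\min\{|S|,n-|S|\}$, it follows that
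\begin{equation}\label{eq:nu}
 |\hat\nu(S)|\le
 \begin{cases}
 1,&\|S\|=0,\\
 1/(n-1),&\|S\|=2,\\
 3/\bigl((n-1)(n-3)\bigr),&\text{otherwise.}
 \end{cases}
\end{equation}

\begin{lemma}\label{lem:restriction}
There is an absolute constant $C_0$ with the following property. Let $0<\eta\le1$, let $n$ be large in terms of $\eta$, and let $0\le f\le\nu$. Then $\Sigma_\eta\coloneqq\{S:|\hat f(S)|\ge\eta\}$ satisfies
\[
 |\Sigma_\eta|\le C_0\eta^{-2},\qquad
 \sum_{S\notin\Sigma_\eta}|\hat f(S)|^3\le C_0\eta,\qquad\text{and}\qquad
 \sum_S|\hat f(S)|^3\le C_0 .
\]
\end{lemma}

\begin{proof}
Let $\xi\ge n^{-2/3}$ and $M\coloneqq|\Sigma_\xi|$, and put $\phi\coloneqq\sum_{S\in\Sigma_\xi}\operatorname{sign}(\hat f(S))\chi_S$. Since $\E f\le1$ and $f\le\nu$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:TS}
 \xi^2M^2\le(\E f\phi)^2\le\E\nu\phi^2\le\sum_{S,S'\in\Sigma_\xi}|\hat\nu(S+S')|.
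\end{equation}
Join $S,S'\in\Sigma_\xi$ if $\|S+S'\|=2$. For large $n$, two vertices with $\|S+S'\|\ne0$ have at most $4n$ common neighbours. There are at most $2M$ ordered pairs with $\|S+S'\|=0$. Hence the squares of the degrees sum to at most $4nM^2+2M^2\le6nM^2$, and the degrees sum to at most $\sqrt{6n}\,M^{3/2}$. By \eqref{eq:nu} and \eqref{eq:TS},
\[
 \xi^2M^2\le2M+3M^{3/2}n^{-1/2}+4M^2n^{-2}.
\]
For large $n$, the last term is at most $\xi^2M^2/2$. Therefore
\begin{equation}\label{eq:level}
 |\Sigma_\xi|\le144\max\left\{\xi^{-2},\ \xi^{-4}n^{-1}\right\}.
\end{equation}
Taking $\xi=\eta$ proves the first claim.

By Parseval, the coefficients of absolute value below $2n^{-2/3}$ contribute at most $2n^{-2/3}\,\E f^2\le4n^{-1/6}$ to the sum of cubes. For $\xi=2^{-i}\eta\ge n^{-2/3}$ with $i\ge1$, the coefficients of absolute value in $[\xi,2\xi)$ contribute $O(\xi+1/(\xi n))$ by \eqref{eq:level}. The total is $O(\eta+n^{-1/6})$, which proves the second claim. The third follows from the first two with $\eta=1$, since $|\hat f|\le1$.
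\end{proof}

\begin{proposition}\label{prop:slice}
For all odd $m\ge3$, $t\ge0$, and $0<\eps\le1$ there are $K$ and $r_0$ with the following property. Let $r\ge r_0$ with $r\equiv t\pmod2$, let $\calH\subseteq\binom{[2r]}r$, and put $f\coloneqq\nu1_\calH$.
\begin{enumerate}
\item If $\E f\ge w_m(t+1)+\eps$, then some $m$ members of $\calH$, not necessarily distinct, have a sum of size at most $t$.
\item If $\E[f(x)\mid x\cap J=y]\ge w_3(t+1)+\eps$ for all $y\subseteq J\subseteq[2r]$ with $|J|\le K$, then $\calH$ contains $S^r_t$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (ii) we take $m=3$. Let $c$ be given by Proposition~\ref{prop:cube} for $m$, $s=t+1$, and $\eps/2$. Choose $0<\eta\le1$ with
\[
 3C_0\eta+2\cdot8^tC_0\eta^{1/3}<c,
\]
and put $\Sigma\coloneqq\Sigma_\eta$ and $K\coloneqq tC_0^2\eta^{-4}$. In (i), let $J\coloneqq\emptyset$. In (ii), let $J$ be the union of all sets $S+S'$ with $S,S'\in\Sigma$ and $|S+S'|\le t$. In both cases $|J|\le K$.

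\smallskip\noindent\emph{Step 1: a short sum that avoids $J$.}
Let $\Gamma$ be the span of $\Sigma$, the set $[n]$, and the singletons in $J$. Its size is bounded independently of $n$. The function
\[
 g\coloneqq\sum_{S\in\Gamma}\hat f(S)\chi_S
\]
is the average of $f$ over the cosets of $\Gamma^\perp$. Hence $g\ge0$, it vanishes unless $|x|\equiv r\pmod 2$, and it has the same mean as $f$ on each set $\{x:x\cap J=y\}$. By \eqref{eq:nu}, we also have $g\le2+|\Gamma|/(n-1)\le2+\eps$ for large $n$.

Fix a coordinate $i_0\notin J$. Every $x'\subseteq[n]\setminus\{i_0\}$ extends uniquely to a vector $x$ with $|x|\equiv r\pmod 2$. Put $g'(x')\coloneqq g(x)/(2+\eps)$. Then $g'$ takes values in $[0,1]$. Since $w_m(t+1)\le1/2$, its mean on each fibre over $J$ is at least
\[
 \frac{w_m(t+1)+\eps}{1+\eps/2}\ge w_m(t+1)+\frac\eps2 .
\]
Proposition~\ref{prop:cube} gives $v'$ disjoint from $J$ with $|v'|\le t$ and $(g')^{*m}(v')\ge c$. Its extension $v$ is disjoint from $J$, and satisfies $|v|\le t+1$ and $|v|\equiv r\equiv t\pmod2$. Thus $|v|\le t$. As $m$ is odd,
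\[
 g^{*m}(v)=2^{1-m}(2+\eps)^m(g')^{*m}(v')\ge c .
\]
Since $|\hat f|\le1$ and $\Sigma\subseteq\Gamma$, Lemma~\ref{lem:restriction} gives $f^{*m}(v)\ge c-C_0\eta>0$. This proves (i).

\smallskip\noindent\emph{Step 2: a sum of size exactly $t$.}
Classify the coordinates outside $J\cup v$ according to which members of $\Sigma$ contain them. There are at most $2^{|\Sigma|}$ classes, so for large $n$ some class has at least $t$ elements. Add $t-|v|$ of them to $v$, and call the result $D$. Then $|D|=t$ and $D\cap J=\emptyset$. Since $t-|v|$ is even, $\chi_S(D)=\chi_S(v)$ for all $S\in\Sigma$. Hence
\[
 f^{*3}(D)\ge f^{*3}(v)-2C_0\eta\ge c-3C_0\eta .
\]

\smallskip\noindent\emph{Step 3: placing $D$ inside all three edges.}
Put $f_D(x)\coloneqq f(x)\prod_{i\in D}(1-\chi_{\{i\}}(x))$. This equals $2^tf(x)$ if $D\subseteq x$, and $0$ otherwise. With $a(S)\coloneqq\hat f(S)\chi_S(D)$, we have $\widehat{f_D}(S)\chi_S(D)=\sum_{P\subseteq D}a(S+P)$. Therefore
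\[
 f_D^{*3}(D)=\sum_{P_1,P_2,P_3\subseteq D}\ \sum_Sa(S+P_1)\,a(S+P_2)\,a(S+P_3).
\]
The terms with $P_1=P_2=P_3$ sum to $2^tf^{*3}(D)$. Suppose instead that $P_i\ne P_j$. Then $P_i+P_j$ is a nonempty set of size at most $t$ that is disjoint from $J$. By the definition of $J$, the sets $S+P_i$ and $S+P_j$ cannot both lie in $\Sigma$. By H\"older's inequality and Lemma~\ref{lem:restriction}, the inner sum then has absolute value at most $2(C_0\eta)^{1/3}C_0^{2/3}$. Consequently,
\[
 f_D^{*3}(D)\ge c-3C_0\eta-2\cdot8^tC_0\eta^{1/3}>0 .
\]
So $\calH$ has three members that contain $D$ and sum to $D$. Every vertex outside $D$ lies in exactly two of them or in none. As they all have size $r>t$, they form a copy of $S^r_t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:family} and Corollary~\ref{cor:triangles}}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
First fix $t$. Choose an $m$-wise $(t+1)$-intersecting family $\calG$ with $\mu(\calG)\ge w_m(t+1)-\eps/4$. Lemma~\ref{lem:construction} with $q=r$ gives $\pi(\calO^r_{m,t})\ge w_m(t+1)-\eps/2$ for large $r$.

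Conversely, an $r$-graph on at least $2r$ vertices with edge density at least $w_m(t+1)+\eps/2$ has at least this density on some set of $2r$ vertices. For large $r$, Proposition~\ref{prop:slice}(i) shows that it is not $\calO^r_{m,t}$-free. Thus the theorem holds for each fixed $t$, with error $\eps/2$.

To make this uniform in $t$, choose $t_0$ with $\alpha_m^{t_0}\le\eps/2$, and take $r$ large enough for all $t\le t_0+1$. For $t>t_0+1$, let $t'\in\{t_0,t_0+1\}$ have the parity of $t$. By Lemma~\ref{lem:walk},
\[
 \pi(\calO^r_{m,t})\le\pi(\calO^r_{m,t'})\le w_m(t'+1)+\eps/2\le\eps .
\]
Since $w_m(t+1)\le\eps$ as well, the theorem follows.
\end{proof}

The family in Corollary~\ref{cor:triangles} is contained in $\calO^r_{3,t}$. By Lemma~\ref{lem:shapes}(ii) and Proposition~\ref{prop:blowup}, the two families have the same Tur\'an density. This proves the corollary.

\subsection{Proof of Theorem~\ref{thm:degree}}

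The degree condition supplies the hypothesis of Proposition~\ref{prop:slice}(ii).

\begin{proposition}\label{prop:degree}
For all $t\ge0$ and $\eps>0$ there is $\delta>0$ with the following property. Let $1\le q\le\delta r$ and $r\equiv t\pmod2$, and let $N$ be large in terms of $r$. Then every $N$-vertex $r$-graph $H$ with
\[
 \delta_{r-q}(H)\ge(w_3(t+1)+\eps)\tbinom{N-r+q}q
\]
contains $\Omega_r(N^{v(S^r_t)})$ copies of $S^r_t$.
\end{proposition}

\begin{proof}
Put $\rho\coloneqq w_3(t+1)+\eps$; we may assume that $\rho\le1$. Take $K$ from Proposition~\ref{prop:slice} for $m=3$, $t$, and $\eps/2$. Let $\delta$ be small in terms of $t$, $\eps$, and $K$. Note that $r\ge1/\delta$ is then large.

Choose uniformly a $2r$-set $U$ of vertices and then an $(r-q)$-set $W\subseteq U$. Let $d_U(W)$ be the fraction of $q$-sets $Q\subseteq U\setminus W$ with $W\cup Q\in H$. Given $W$, the mean of $d_U(W)$ is at least $\rho$.

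To bound its variance, pick $b\coloneqq\lfloor(r+q)/q\rfloor\ge r/q$ disjoint $q$-subsets of $U\setminus W$ uniformly at random. Let $Z$ be the fraction of them that complete $W$ to an edge. Given $W$, the $b$ indicators have covariances $O(q^2/N)$, so $Z$ has variance at most $\delta$ for large $N$. Since $d_U(W)=\E[Z\mid U,W]$, the same bound holds for $d_U(W)$. Hence $\E(\rho-d_U(W))_+\le\sqrt\delta$, and at least half of the sets $U$ satisfy
\[
 \E_W(\rho-d_U(W))_+\le2\sqrt\delta .
\]

Fix such a $U$, and let $y\subseteq J\subseteq U$ with $|J|\le K$. Choose $W$ and then $Q$ uniformly, so that $X\coloneqq W\cup Q$ is a uniform $r$-subset of $U$. Since $\PP(Q\cap J\ne\emptyset)\le K\delta$,
\begin{align*}
 \PP(X\in H,\ X\cap J=y)&\ge\PP(X\in H,\ W\cap J=y)-K\delta\\
 &\ge\rho\,\PP(W\cap J=y)-2\sqrt\delta-K\delta\\
 &\ge\rho\,\PP(X\cap J=y)-2\sqrt\delta-2K\delta .
\end{align*}
For $f\coloneqq\nu1_{H[U]}$, the left-hand side equals $2^{-|J|}\,\E[f(x)\mid x\cap J=y]$. Also $2^{|J|}\,\PP(X\cap J=y)\to1$ as $r\to\infty$. So for small $\delta$ we get $\E[f(x)\mid x\cap J=y]\ge\rho-\eps/2$.

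By Proposition~\ref{prop:slice}(ii), $H[U]$ contains $S^r_t$. This holds for at least half of all $2r$-sets $U$, and double counting gives the required number of copies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Choose $t_0$ with $\alpha_3^{t_0}\le\eps/2$. Let $F$ have three edges, and put $t\coloneqq\tau(F)$.

Suppose first that $t\le t_0+1$. For each of these finitely many $t$, fix a $3$-wise $(t+1)$-intersecting family of measure at least $w_3(t+1)-\eps/2$. Lemma~\ref{lem:construction} then gives the lower bound once $q_0$ is large. The upper bound follows from Proposition~\ref{prop:degree}, Lemma~\ref{lem:shapes}(i), and Proposition~\ref{prop:blowup}.

Now let $t>t_0+1$. Then $w_3(t+1)\le\eps$, so it suffices to show that $\pi_{r-q}(F)\le\eps$. If $t\ge r$, then $F$ is $r$-partite and $\pi(F)=0$. If $0<r-t\le2\eps r$, then $\pi(F)\le\pi(S^r_t)\le\eps$ by \eqref{eq:EKR}.

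In the remaining case, let $t'\in\{t_0,t_0+1\}$ have the parity of $t$, and put $r'\coloneqq r-t+t'\ge2\eps r$. Thus $q\le\delta r'/(2\eps)$. Suppose that $H$ has $N$ vertices and $\delta_{r-q}(H)\ge\eps\binom{N-r+q}q$. The link of each $(t-t')$-set is an $r'$-graph whose minimum $(r'-q)$-degree satisfies the same bound, and $\eps\ge w_3(t'+1)+\eps/2$. For small $\delta$, Proposition~\ref{prop:degree} gives $\Omega_r(N^{v(S^{r'}_{t'})})$ copies of $S^{r'}_{t'}$ in every such link. Hence $H$ contains $\Omega_r(N^{v(S^r_t)})$ copies of $S^r_t$. By Lemma~\ref{lem:shapes}(i) and Proposition~\ref{prop:blowup}, it contains $F$ when $N$ is large.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Refinements via ballot sequences}\label{sec:refine}

The regularity lemma gives no useful control when $t$ grows with $r$. In that range we compress the slice itself. Let $\calB(n,z)$ consist of the sets $B\subseteq[n]$ with $|B|\ge n-z$ and $|B\cap[u]|\ge u/2$ for all $u\in[n]$. This family is shifted, and it is empty when $z<0$.

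\begin{lemma}\label{lem:ballot}
For $0\le k\le n$ and $z\coloneqq\min\{k,n-k\}$, we have $\binom{[n]}k^{\uparrow}=\calB(n,z)$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. The operators $U_1,\dots,U_{n-1}$ act separately on the section of sets containing $n$ and on the section of sets missing $n$. By induction, the two sections become $\calB(n-1,z)$ and $\calB(n-1,z-1)$ in some order. When $2z=n$ these two families coincide. The operator $U_n$ then places $\calB(n-1,z)$ in the section containing $n$ and $\calB(n-1,z-1)$ in the other. The result is $\calB(n,z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:golden}]
Put $s\coloneqq t+1$ and $n\coloneqq2r$. Let $p_u$ be the probability that a uniformly random set has $\theta=u$.

For the upper bound, by averaging it suffices to bound the density of an $\calO^r_{m,t}$-free family $\calH\subseteq\binom{[n]}r$. By Lemmas~\ref{lem:compress} and~\ref{lem:ballot}, $\calH^\uparrow$ is an $m$-wise $s$-intersecting subfamily of $\calB(n,r)$. Shifting gives a shifted family $\calG\subseteq\calB(n,r)$ with the same size and the same intersection property. By Lemma~\ref{lem:walk}, every $G\in\calG$ has $\theta(G)\le n$.

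If $\theta(G)=u$, there are at most $2^up_u$ choices for $G\cap[u]$. The rest of $G$ encodes a $\pm1$ walk of length $n-u$ that never goes below $-u$. By the reflection principle, the number of such walks is at most
\[
 (u+1)\binom{n-u}{\lfloor(n-u)/2\rfloor}\le\frac{2u\cdot2^{n-u}}{\sqrt{n-u+1}} .
\]
We have $\binom nr\ge2^n/(2\sqrt n)$ and $n\le u(n-u+1)$. Together with Lemma~\ref{lem:walk}, these give
\[
 \frac{|\calH|}{\binom nr}\le4\sum_{u=1}^np_u\,u^{3/2}=O_m\!\left(s^{3/2}\alpha_m^s\right).
\]

For the lower bound, Lemma~\ref{lem:walk} and Markov's inequality give $C_1=C_1(m)$ with $\PP(\theta\le C_1s)\ge\alpha_m^s/2$. Hence some $k\le C_1s$ has $p_k\ge\alpha_m^s/(2C_1s)$. Necessarily $k=s+mj$ for some $j\ge0$, and the Frankl family $\calG$ on $[k]$ has $\mu(\calG)\ge p_k$. If $r\ge2(k+1)\log(k+1)$, then
\[
 \Delta(k,r)\le2\sum_{i\ge1}(k+1)^ie^{-2ir/(k+1)}\le2\sum_{i\ge1}8^{-i}<\frac12 .
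\]
Lemma~\ref{lem:construction} with $q=r$ now gives $\pi(\calO^r_{m,t})\ge p_k/2$, as required.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}\label{sec:remarks}

$\bullet$ We do not know whether Theorem~\ref{thm:degree} holds with $\pi$ in place of $\pi_{r-q}$. A positive answer would have consequences for sunflowers. Let $\mathcal S\subseteq\binom{[n]}{n-k}$ contain no sunflower with three petals. Among $N$ vertices, fix $n$ disjoint classes of size about $kN/(nr)$. Take as edges the $r$-sets that meet each class at most once and whose set of missed classes lies in $\mathcal S$.

Three edges with no vertex of degree one must all miss the same classes, so they have at least $k$ common vertices. The construction is therefore $S^r_{k-1}$-free. Its density tends to $|\mathcal S|(k/n)^ke^{-k}$ as $r\to\infty$. So the bound $\pi(S^r_t)\le w_3(t+1)+o(1)$ for all $t$ would give $|\mathcal S|\le(\alpha_3en/k)^k$. For $k=2n/3$ this is less than $1.852^n$, whereas the bound of Naslund and Sawin \cite{NS17} is trivial on that layer.

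\medskip\noindent
$\bullet$ Theorem~\ref{thm:family} is asymptotic in $r$, and there is a natural candidate for the exact value. Split the vertices evenly into $t+2+mj$ parts, and take the $r$-sets that meet at most $j$ parts in an even number of vertices. This $r$-graph is $\calO^r_{m,t}$-free. Does the best choice of $j$ attain $\pi(\calO^r_{m,t})$ for all $t<r$ with $t\equiv r\pmod 2$? For $m=3$, the answer is yes when $t=0$ by Frankl's theorem \cite{Fra90}, and when $t=r-2$ by the theorem of Chao and Yu \cite{CY24}.

\begin{thebibliography}{99}\small

\bibitem{Bol74} B.~Bollob\'as. Three-graphs without two triples whose symmetric difference is contained in a third. \emph{Discrete Math.}, 8:21--24, 1974.

\bibitem{CY24} T.-W.~Chao and H.-H.~H.~Yu. When entropy meets Tur\'an: new proofs and hypergraph Tur\'an results. Preprint, 2024.

\bibitem{CLYZ26} Y.~Chen, X.~Liu, N.~Yang, and T.~Zhu. Upper bounds on Tur\'an densities via extremal set theory. arXiv preprint, June 2026.

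\bibitem{FTZ22} J.~Fox, J.~Tidor, and Y.~Zhao. Induced arithmetic removal: complexity 1 patterns over finite fields. \emph{Israel J. Math.}, 248:1--38, 2022.

\bibitem{Fra87} P.~Frankl. The shifting technique in extremal set theory. In \emph{Surveys in Combinatorics 1987}, pages 81--110. Cambridge Univ. Press, 1987.

\bibitem{Fra90} P.~Frankl. Asymptotic solution of a Tur\'an-type problem. \emph{Graphs Combin.}, 6:223--227, 1990.

\bibitem{Fra19} P.~Frankl. Some exact results for multiply intersecting families. \emph{J. Combin. Theory Ser. B}, 136:222--248, 2019.

\bibitem{Gre05a} B.~Green. A Szemer\'edi-type regularity lemma in abelian groups, with applications. \emph{Geom. Funct. Anal.}, 15:340--376, 2005.

\bibitem{Gre05b} B.~Green. Roth's theorem in the primes. \emph{Ann. of Math.}, 161:1609--1636, 2005.

\bibitem{GT09} B.~Green and T.~Tao. Freiman's theorem in finite fields via extremal set theory. \emph{Combin. Probab. Comput.}, 18:335--355, 2009.

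\bibitem{GS17} K.~Gunderson and J.~Semeraro. Tournaments, 4-uniform hypergraphs, and an exact extremal result. \emph{J. Combin. Theory Ser. B}, 126:114--136, 2017.

\bibitem{HLZZZ25} J.~Hou, X.~Liu, Y.~Zhang, H.~Zhao, and T.~Zhu. Odd hypergraph Mantel theorems. arXiv:2510.10590.

\bibitem{KLMZ24} G.~Kalai, N.~Lifshitz, D.~Minzer, and T.~Ziegler. A dense model theorem for the Boolean slice. arXiv:2402.05217.

\bibitem{Kee11} P.~Keevash. Hypergraph Tur\'an problems. In \emph{Surveys in Combinatorics 2011}, pages 83--140. Cambridge Univ. Press, 2011.

\bibitem{KS05} P.~Keevash and B.~Sudakov. On a hypergraph Tur\'an problem of Frankl. \emph{Combinatorica}, 25:673--706, 2005.

\bibitem{Kle66} D.~J.~Kleitman. On a combinatorial conjecture of Erd\H os. \emph{J. Combin. Theory}, 1:209--214, 1966.

\bibitem{LMRR26} H.~Larsen, T.~Mittal, S.~Richelson, and S.~Roy. Low soundness linearity testing on the half-slice. arXiv:2605.26450.

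\bibitem{LM14} A.~Lo and K.~Markstr\"om. $\ell$-degree Tur\'an density. \emph{SIAM J. Discrete Math.}, 28:1214--1225, 2014.

\bibitem{NS17} E.~Naslund and W.~Sawin. Upper bounds for sunflower-free sets. \emph{Forum Math. Sigma}, 5:e15, 2017.

\bibitem{PYZ26} O.~Pikhurko, J.~Yang, and X.~Zhu. Tur\'an densities of hypergraph augmentations. arXiv:2610.11757.

\bibitem{Sid89} A.~F.~Sidorenko. Extremal combinatorial problems in spaces with continuous measure. \emph{Issled. Operatsi\u\i\ i ASU}, 34:34--40, 1989.

\bibitem{EF1} \emph{The maximum size of an $r$-wise $t$-intersecting family}. arXiv:2612.26851.

\bibitem{EF2} \emph{The Erd\H os--Frankl conjecture on multiple intersections in the Boolean cube}. arXiv:2612.29659.

\end{thebibliography}
\end{document}
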